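\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OM}{\mathrm{OM}}
\newcommand{\Nb}{\mathcal{N}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{The Graph Limit of Onsager-Machlup Minimizers\\
and the Convexity of Their Kinetic Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The most probable path of a diffusion over a time interval of length $T$ is
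described by a minimizer of the Onsager-Machlup (OM) functional. For gradient
systems, Du, Li, Li and Ren showed that as $T\to\infty$ the graphs of these
minimizers converge, along a subsequence, to an extremal of the abbreviated action
whose energy is the maximum of the path potential. Their proof depends on a bounded
variation estimate obtained from a differentiable Hartman-Grobman theorem. We give
a short proof that uses only calculus and the Arzel\`a-Ascoli theorem. It rests on
one observation: near a nondegenerate maximum of the path potential, the kinetic
energy of a trajectory is a uniformly convex function of arclength. The theorem is
recovered in full, under fewer assumptions.
\end{abstract}

\section{Introduction}

Let $\boldsymbol{X}_t$ be the diffusion process in $\R^d$ governed by
\begin{equation}\label{eq:sde}
 \mathrm{d}\boldsymbol{X}_t=-\nabla V(\boldsymbol{X}_t)\dd t
 +\sqrt{2\epsilon}\dd\boldsymbol{W}_t ,
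\end{equation}
where $\epsilon>0$ is fixed and $\boldsymbol{W}_t$ is a Wiener process. A most
probable path from a state $\x_s$ to a state $\x_f$ in time $T$ is obtained by
minimizing the Onsager-Machlup (OM) functional \cite{DB,OM}. Up to the constant
$V(\x_f)-V(\x_s)$, this functional is the mechanical action
\begin{equation}\label{eq:OM}
 S^{\OM}_T[\psi]=\int_0^T\Big(\frac12|\dot\psi|^2-U(\psi)\Big)\dd t,
 \qquad U=\epsilon\Delta V-\frac12|\nabla V|^2 ,
\end{equation}
and $U$ is called the path potential.

Long transition times have been studied from several directions. For the
Freidlin-Wentzell functional, which corresponds to $\epsilon=0$, Heymann and
Vanden-Eijnden \cite{HV} removed the time variable by working on the space of
curves. Pinski and Stuart \cite{PS} computed OM minimizers over long intervals, and
Pinski, Stuart and Theil \cite{PST} found the $\Gamma$-limit when
$T=\epsilon^{-1}\to\infty$. For fixed $\epsilon$, the minimum of \eqref{eq:OM}
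typically tends to $-\infty$ with $T$. Du, Li, Li and Ren \cite{DLLR} proved that
the minimizers nevertheless have a graph limit $\phi^\star$ along a subsequence.
This curve passes through a maximum point of $U$, and it is an extremal of the
abbreviated action
\begin{equation}\label{eq:geo}
 \hat S_E[\phi]=\int_0^1\sqrt{2E-2U(\phi)}\,|\phi'|\dd\alpha
\end{equation}
with energy $E=E^\star:=\max U$.

The difficulty is at the maximum points of $U$, where the Euler-Lagrange equation
of $\hat S_{E^\star}$ degenerates. The minimizers could conceivably use a fixed
amount of arclength in smaller and smaller neighborhoods of such a point. Their
tangents would then fail to converge strongly, and the limit curve would stand
still on a set of parameters of positive measure. In \cite{DLLR}, which contains
the only earlier proof known to us, this is handled by a uniform bound on the total
variation of the tangents. That bound takes up a long appendix and uses the
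linearization theorem of Zhang, Lu and Zhang \cite{ZLZ}.

A related difficulty occurs for minimizing geodesics of a conformal metric that
vanishes at the wells of a potential. Sternberg \cite{St} and Cristoferi and
Gravina \cite{CG} bounded the Euclidean length of approximate geodesics, while
Zuniga and Sternberg \cite{ZS} and Monteil and Santambrogio \cite{MS} obtained
existence by metric space methods. We do not use these results. Note that
$\phi^\star$ need not minimize $\hat S_{E^\star}$ \cite[Section 4.2]{DLLR}.

Our proof has three steps. First, comparison with a path that waits at a maximum of
$U$ identifies the limiting energy and shows that $\phi^\star$ meets a maximum
point. Secondly, along any trajectory the kinetic energy $K$ satisfies
\[
 \frac{\mathrm{d}^2K}{\mathrm{d}s^2}\geqslant-\tau\cdot\nabla^2U\,\tau ,
\]
where $s$ is arclength and $\tau$ is the unit tangent. Near a nondegenerate maximum
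the right-hand side is bounded below by a positive constant, so $K$ cannot be small
at both ends of an arc of definite length. Hence $\phi^\star$ meets the maximum
points at only finitely many parameter values. Thirdly, the equation is regular
between these values and the momentum vanishes at them, so an integration by parts
finishes the proof.

The second step is what replaces the appendix of \cite{DLLR}. It is in the spirit
of the classical Lagrange-Jacobi argument, which uses the convexity in time of the
squared distance to an equilibrium. We have not seen the arclength version used for
this purpose, although so elementary a computation may have been made before. The
waiting path is a standard device, familiar from the theory of Ma\~n\'e's critical
value \cite{Ma}, and a similar detour appears in \cite{DLLR}. The compactness in
arclength parameterization follows \cite{DLLR,HV}, and the Taylor estimates at a
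maximum point are used as in \cite{DLLR}.

Section \ref{sec:setup} fixes the hypotheses, and Section \ref{sec:limit} contains
the whole proof. Section \ref{sec:compare} compares it with the original one, and
Section \ref{sec:con} concludes. The Appendix, which the main proof does not need,
shows that the length assumption is automatic under a mild condition at infinity.

\section{Assumptions and notation}\label{sec:setup}

The special form of $U$ in \eqref{eq:OM} plays no role. We suppose only that
$U\in C^2(\R^d)$, which is the case if $V\in C^4(\R^d)$.

\begin{assumption}\label{asm:max}
$U$ attains its maximum $E^\star$. The set $\Lambda=\{U=E^\star\}$ is finite, and
$\nabla^2U$ is nonsingular at each of its points.
\end{assumption}

Following \cite{DLLR}, we call the elements of $\Lambda$ \emph{critical points}.
The Hessian is negative definite on $\Lambda$, so there are $r,\mu,\nu>0$ with
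\begin{equation}\label{eq:hess}
 \mu I\leqslant-\nabla^2U\leqslant\nu I\quad\text{on}\quad
 \Nb:=\bigcup_{\x_c\in\Lambda}\{\x:|\x-\x_c|<r\}.
\end{equation}
For $\x_c\in\Lambda$ and $|\x-\x_c|<r$, Taylor's formula then gives
\begin{equation}\label{eq:taylor}
 \mu|\x-\x_c|^2\leqslant 2\big(E^\star-U(\x)\big)\leqslant\nu|\x-\x_c|^2,
 \qquad|\nabla U(\x)|\leqslant\nu|\x-\x_c| .
\end{equation}

Fix $\x_s,\x_f\in\R^d$ and a sequence $T_k\to+\infty$. Let $\psi_k$ be any
minimizer of $S^{\OM}_{T_k}$ among absolutely continuous paths from $\x_s$ to
$\x_f$. We leave aside the trivial case $\x_s=\x_f\in\Lambda$, in which the
minimizers are constant and have no arclength parameterization.

\begin{assumption}\label{asm:length}
The lengths $L_k=\int_0^{T_k}|\dot\psi_k|\dd t$ are bounded by a constant $M$.
\end{assumption}

Both assumptions are contained in the hypotheses of \cite{DLLR}. There $\Lambda$ is
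required to be bounded and without accumulation points, and is therefore finite.

Graphs of paths $f_i:[0,a_i]\to\R^d$ are compared in the Fr\'echet distance
\[
 \rho(f_1,f_2)=\inf_{t_1,t_2}\ \max_{\alpha\in[0,1]}
 |f_1(t_1(\alpha))-f_2(t_2(\alpha))| ,
\]
where each $t_i:[0,1]\to[0,a_i]$ is continuous, increasing and onto. As in
\cite{DLLR}, extremals are weak solutions of the Euler-Lagrange equation.

\begin{definition}\label{def:ext}
Let $\phi:[0,1]\to\R^d$ be Lipschitz, with $K=E-U(\phi)>0$ and $\phi'\neq0$ almost
everywhere. We call $\phi$ an \emph{extremal} of $\hat S_E$ if
\begin{equation}\label{eq:weak}
 \int_0^1\sqrt{2K}\,\frac{\phi'}{|\phi'|}\cdot\Phi'\dd\alpha
 -\int_0^1\frac{|\phi'|\,\nabla U(\phi)\cdot\Phi}{\sqrt{2K}}\dd\alpha=0
\end{equation}
for every smooth $\Phi:[0,1]\to\R^d$ vanishing at $0$ and $1$, both integrals
being absolutely convergent.
\end{definition}

\section{Graph limit of the minimizers}\label{sec:limit}

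We estimate the minimizers for a fixed time, rewrite their equation in arclength,
and prove the convexity lemma. We then let the time go to infinity.

\subsection{Minimizers for a fixed time}

A minimizer $\psi$ of $S^{\OM}_T$ has finite action, so $\dot\psi\in L^2$. Its
first variation vanishes, whence $\psi\in C^2[0,T]$ and
\begin{equation}\label{eq:newton}
 \ddot\psi=-\nabla U(\psi),\qquad \frac12|\dot\psi|^2+U(\psi)\equiv E
\end{equation}
for a constant $E$, the energy of $\psi$.

\begin{lemma}\label{lem:wait}
There is a constant $A$ such that, for every $T\geqslant2$, every minimizer $\psi$
of $S^{\OM}_T$ from $\x_s$ to $\x_f$ satisfies
\begin{equation}\label{eq:A}
 \int_0^T\Big(\frac12|\dot\psi|^2+E^\star-U(\psi)\Big)\dd t\leqslant A .
\end{equation}
Consequently $|E-E^\star|\leqslant A/T$ and
$\min_t\big(E^\star-U(\psi(t))\big)\leqslant A/T$.
\end{lemma}

\begin{proof}
The integral equals $S^{\OM}_T[\psi]+E^\star T$, so $\psi$ minimizes it. Fix
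$\x_c\in\Lambda$. Take the path that moves linearly from $\x_s$ to $\x_c$ during
$[0,1]$, stays at $\x_c$ during $[1,T-1]$, and moves linearly to $\x_f$ during
$[T-1,T]$. The middle part contributes nothing, so the integral along this path is
a number $A$ independent of $T$.

The integrand in \eqref{eq:A} is the sum of the nonnegative terms
$\frac12|\dot\psi|^2$ and $E^\star-U(\psi)$, whose difference is $E-E^\star$. It is
therefore at least $|E-E^\star|$ and at least $E^\star-U(\psi)$. This gives the
last two bounds.
\end{proof}

A constant minimizer would have $\x_s=\x_f\notin\Lambda$, and the lemma rules this
out for large $T$. After discarding finitely many terms, we may thus assume that
$T_k\geqslant2$ and that $\psi_k$ is nonconstant.

\subsection{Arclength parameterization}\label{sec:arc}

Let $\psi$ be a nonconstant solution of \eqref{eq:newton} on $[0,T]$, with energy
$E$ and length $L$. If $\dot\psi(t_0)=0$, then $\ddot\psi(t_0)\neq0$, since
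otherwise uniqueness for the initial value problem would make $\psi$ constant. The
zeros of $\dot\psi$ are therefore isolated and finite in number, and
$\ell(t)=L^{-1}\int_0^t|\dot\psi|$ is a homeomorphism of $[0,T]$ onto $[0,1]$. Put
\[
 \phi=\psi\circ\ell^{-1},\qquad
 K=E-U(\phi)=\frac12|\dot\psi|^2\circ\ell^{-1}.
\]
The curve $\phi$ is $L$-Lipschitz, and $K\geqslant0$ has finitely many zeros. Away
from these zeros, $\phi$ is $C^2$ and $\tau=\phi'/L$ is a unit vector. There we
have $\dot\psi=\sqrt{2K}\,\tau$ and
$\mathrm{d}/\mathrm{d}t=(\sqrt{2K}/L)\,\mathrm{d}/\mathrm{d}\alpha$, so
\eqref{eq:newton} becomes
\begin{equation}\label{eq:mom}
 \big(\sqrt{2K}\,\tau\big)'=-\frac{L\,\nabla U(\phi)}{\sqrt{2K}} .
\end{equation}
Expanding the derivative with $K'=-L\,\tau\cdot\nabla U(\phi)$ turns this into
\begin{equation}\label{eq:curv}
 2K\phi''=-L^2P\,\nabla U(\phi),\qquad P=I-\tau\otimes\tau .
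\end{equation}
The same expansion shows that \eqref{eq:mom} and \eqref{eq:curv} are equivalent for
any $C^2$ curve of constant speed $L>0$ along which $K=E-U(\phi)$ is positive.
These equations are the Maupertuis principle \cite{Ar}, and $\phi$ is the extremal
that \cite{DLLR} associates with $\psi$.

\subsection{Convexity of the kinetic energy}

\begin{lemma}\label{lem:convex}
Let $\phi$, $K$ and $L$ be as in Section \ref{sec:arc}. If
$\phi([a,b])\subset\Nb$, then
\begin{equation}\label{eq:key}
 K(a)+K(b)\geqslant\frac{\mu L^2}{4}(b-a)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Where $K>0$, we differentiate $K=E-U(\phi)$ twice and use \eqref{eq:curv}:
\begin{equation}\label{eq:Kpp}
 K''=-\phi'\cdot\nabla^2U(\phi)\,\phi'-\nabla U(\phi)\cdot\phi''
 =-L^2\,\tau\cdot\nabla^2U(\phi)\,\tau+\frac{L^2\,|P\nabla U(\phi)|^2}{2K}.
\end{equation}
By \eqref{eq:hess}, this is at least $\mu L^2$ on $[a,b]$. Hence the Lipschitz
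function $f(\alpha)=K(\alpha)-\frac12\mu L^2\alpha^2$ is convex on each of the
finitely many intervals into which the zeros of $K$ divide $[a,b]$. In particular,
$K$ has one-sided derivatives at a zero $z\in(a,b)$. Since $z$ is a minimum point
of $K$, they satisfy $K'(z-)\leqslant0\leqslant K'(z+)$. So $f'$ can only jump
upward, and $f$ is convex on all of $[a,b]$. The inequality
$f(a)+f(b)\geqslant2f(\frac{a+b}2)$ reads
\[
 K(a)+K(b)\geqslant2K\Big(\frac{a+b}{2}\Big)+\frac{\mu L^2}{4}(b-a)^2,
\]
and \eqref{eq:key} follows because $K\geqslant0$.
\end{proof}

\subsection{The limit as the time goes to infinity}

Write $E_k$, $\ell_k$, $\phi_k$ and $K_k$ for the objects that Section
\ref{sec:arc} attaches to $\psi_k$. Assumptions \ref{asm:max} and \ref{asm:length}
are in force throughout this subsection.

\begin{theorem}\label{thm:conv}
The sequence $\{\phi_k\}$ has a uniformly convergent subsequence. For any such
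subsequence $\{\phi_{k_l}\}$, with limit $\phi^\star$, the following hold.
\begin{enumerate}
\item[\rm(1)] $\phi^\star$ is an $M$-Lipschitz curve from $\x_s$ to $\x_f$, and
$U(\phi^\star)\leqslant E^\star$.
\item[\rm(2)] $E_k\to E^\star=\max U$ along the whole sequence.
\item[\rm(3)] $\phi^\star$ passes through a critical point.
\item[\rm(4)] $\rho(\psi_{k_l},\phi^\star)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The curves $\phi_k$ are $M$-Lipschitz and join $\x_s$ to $\x_f$. The
Arzel\`a-Ascoli theorem gives the subsequence, and (1) follows. Lemma
\ref{lem:wait} gives (2). It also gives $\max_\alpha U(\phi_k(\alpha))\to E^\star$,
so $\max_\alpha U(\phi^\star(\alpha))=E^\star$ by uniform convergence, which is
(3). For (4), the choice $t_1=\ell_{k_l}^{-1}$, $t_2=\mathrm{id}$ yields
$\rho(\psi_{k_l},\phi^\star)\leqslant\max|\phi_{k_l}-\phi^\star|\to0$.
\end{proof}

Fix such a subsequence and relabel it as $\{\phi_k\}$. Set
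\[
 K^\star=E^\star-U(\phi^\star),\qquad
 Z=\{K^\star=0\}=\{\alpha\in[0,1]:\phi^\star(\alpha)\in\Lambda\}.
\]
Then $K_k\to K^\star$ uniformly, and $Z$ is not empty.

\begin{theorem}\label{thm:ext}
The graph limit $\phi^\star$ is an extremal of $\hat S_{E^\star}$. Moreover, for
every $\alpha_c\in Z$ and $\delta>0$,
\begin{equation}\label{eq:time}
 \int_{[0,1]\cap(\alpha_c-\delta,\alpha_c+\delta)}
 \frac{|(\phi^\star)'|}{\sqrt{2E^\star-2U(\phi^\star)}}\dd\alpha=+\infty .
\end{equation}
In particular, the total transition time along $\phi^\star$ is infinite.
\end{theorem}

We deduce the theorem from a description of the convergence away from $Z$.

\begin{proposition}\label{prop:tan}
The set $Z$ is finite, and $L_k\to L^\star$ for some $L^\star>0$. On every compact
interval in $[0,1]\setminus Z$ we have $\phi_k\to\phi^\star$ in $C^2$; in
particular, $\phi_k'\to(\phi^\star)'$ almost everywhere. On $[0,1]\setminus Z$ the
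curve $\phi^\star$ has speed $L^\star$ and satisfies \eqref{eq:mom} and
\eqref{eq:curv} with $K=K^\star$ and $L=L^\star$.
\end{proposition}

\begin{proof}
The curve $\phi^\star$ is nonconstant, since otherwise Theorem \ref{thm:conv}(3)
would give $\x_s=\x_f\in\Lambda$. Hence
\[
 m:=\liminf_{k\to\infty}L_k\geqslant\max_\alpha|\phi^\star(\alpha)-\x_s|>0 .
\]
Suppose that $a<b$ are points of $Z$ with $M(b-a)<r$. Since
$\phi_k(a)\to\phi^\star(a)\in\Lambda$ and $\phi_k$ is $M$-Lipschitz, we have
$\phi_k([a,b])\subset\Nb$ for large $k$. Lemma \ref{lem:convex} then gives the
contradiction
\[
 0=\lim_{k\to\infty}\big(K_k(a)+K_k(b)\big)\geqslant\frac{\mu m^2}{4}(b-a)^2>0 .
\]
Distinct points of $Z$ are therefore at least $r/M$ apart, and $Z$ is finite.

Let $J\subset[0,1]\setminus Z$ be a compact interval of positive length. For large
$k$, the functions $K_k$ have a common positive lower bound on $J$. By
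\eqref{eq:curv}, $\{\phi_k''\}$ is then uniformly bounded on $J$, so $\{\phi_k'\}$
is precompact in $C(J)$. Every limit point is the derivative of $\phi^\star$, and
thus $\phi_k'\to(\phi^\star)'$ uniformly on $J$. In particular, the numbers
$L_k=|\phi_k'|$ converge to $L^\star:=m$, and $|(\phi^\star)'|=L^\star$ on $J$.
Using \eqref{eq:curv} once more, we see that $\phi_k''$ converges uniformly on $J$.
Hence $\phi^\star$ is $C^2$ on $J$ and satisfies \eqref{eq:curv}, and therefore
\eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By Proposition \ref{prop:tan}, $K^\star>0$ and $|(\phi^\star)'|=L^\star>0$ outside
the finite set $Z$. Define the momentum
\[
 p=\sqrt{2K^\star}\,\frac{(\phi^\star)'}{L^\star}\quad\text{on }[0,1]\setminus Z,
 \qquad p=0\quad\text{on }Z .
\]
It is continuous on $[0,1]$, because $|p|=\sqrt{2K^\star}$ tends to zero at $Z$.
Outside $Z$, equation \eqref{eq:mom} says that
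\[
 p'=-\frac{L^\star\,\nabla U(\phi^\star)}{\sqrt{2K^\star}} .
\]
The right-hand side is bounded: by \eqref{eq:taylor} its norm is at most
$L^\star\nu/\sqrt\mu$ where $\phi^\star\in\Nb$, and it is continuous on the compact
set where $\phi^\star\notin\Nb$. Since $Z$ is finite, $p$ is Lipschitz on $[0,1]$.
Thus $\int_0^1(p\cdot\Phi'+p'\cdot\Phi)\dd\alpha=0$ for every test function $\Phi$,
and this is \eqref{eq:weak}.

Finally, for $\alpha$ near $\alpha_c\in Z$, \eqref{eq:taylor} gives
\[
 \sqrt{2K^\star(\alpha)}\leqslant\sqrt\nu\,|\phi^\star(\alpha)-\phi^\star(\alpha_c)|
 \leqslant\sqrt\nu\,L^\star|\alpha-\alpha_c| .
\]
The integrand in \eqref{eq:time} is therefore at least
$(\sqrt\nu\,|\alpha-\alpha_c|)^{-1}$ almost everywhere near $\alpha_c$, and the
integral diverges.
\end{proof}

\begin{remark}
If $V$ has a nondegenerate local minimum, then $U>0$ at that point, so
$E^\star>0$. Inequality \eqref{eq:A} then also recovers the divergence of the
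minimal action, since $\min S^{\OM}_T\leqslant A-E^\star T\to-\infty$.
\end{remark}

\section{Comparison with the original proof}\label{sec:compare}

\subsection{Differences between the two arguments}

Theorems \ref{thm:conv} and \ref{thm:ext} contain all the assertions of the two
theorems in \cite[Section 3.4]{DLLR}. We have placed \eqref{eq:time} in the second
theorem because it uses the positivity of the limiting speed. Proposition
\ref{prop:tan} strengthens the almost everywhere convergence of tangents proved in
the appendix of that paper. The main differences are as follows.

\begin{enumerate}
\item[(1)] The original argument bounds the number of turning points, expands the
trajectory to sixth order at each of them, and estimates the total curvature for
the linearized boundary value problem case by case. It then transfers the estimate
to the nonlinear flow by \cite{ZLZ} and applies Helly's theorem. Here Lemma
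\ref{lem:convex} takes the place of all these steps. We neither need nor prove a
uniform bound on the total curvature.

\item[(2)] In \cite{DLLR} one passes to the limit in the singular integral in
\eqref{eq:weak}. We pass to the limit only where the equation is regular, and then
verify \eqref{eq:weak} for $\phi^\star$ itself.

\item[(3)] We need $U\in C^2$ in place of $U\in C^5$. The uniqueness of minimizers,
the finite decomposition of the level sets of $U$, and the existence of a
nondegenerate local minimum of $V$ are not required for the two theorems.
\end{enumerate}

\subsection{An illustrative example}

The quadratic example of \cite{DLLR} shows what Lemma \ref{lem:convex} measures.
Let $V(\x)=\frac12|\x|^2$ in $\R^2$, so that $U=2\epsilon-\frac12|\x|^2$ and
$\mu=1$. If both endpoints lie on the positive $x$-axis and $T$ is large, the
minimizer stays on that axis and has the form $x_0\cosh(t-t_0)$ with $x_0>0$ and
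$0<t_0<T$. With $\alpha_0=\ell(t_0)$, we find
\[
 \phi(\alpha)=x_0+L|\alpha-\alpha_0|,\qquad
 K(\alpha)=x_0L\,|\alpha-\alpha_0|+\frac12L^2(\alpha-\alpha_0)^2 .
\]
Thus $K''=\mu L^2$ away from the turning point, and the reversal of direction adds
a convex corner to $K$. As $T\to\infty$ we have $x_0\to0$, and
$K^\star=\frac12(L^\star)^2(\alpha-\alpha_c)^2$ has a single zero. The tangent of
$\phi^\star$ jumps there, but the momentum $p=L^\star(\alpha-\alpha_c)$ is
continuous.

\section{Conclusion and discussion}\label{sec:con}

We have reduced the graph limit theorem to one comparison path and the identity
\eqref{eq:Kpp}. The only singular term in that identity is a square with the
favorable sign, so it never has to be estimated. Two questions are left open by
this argument.

\begin{enumerate}
\item[(i)] For a non-gradient drift $\boldsymbol{b}$, the equation of motion
acquires a term $B\dot\psi$, where $B=\nabla\boldsymbol{b}^{\mathrm T}-\nabla\boldsymbol{b}$
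is antisymmetric. Completing the square in the analog of \eqref{eq:Kpp} gives
$K''\geqslant L^2\,\tau\cdot(-\nabla^2U-\frac14B^{\mathrm T}B)\,\tau$. The
convexity therefore persists when this matrix is positive definite on $\Lambda$.
We do not treat the general non-gradient problem posed in \cite{DLLR}.

\item[(ii)] At a degenerate maximum, \eqref{eq:hess} fails. It would be interesting
to know which weaker conditions still prevent a loss of length in the limit.
\end{enumerate}

\appendix
\section{Verification of Assumption \ref{asm:length}}

The length bound is a hypothesis in \cite{DLLR}. Identity \eqref{eq:Kpp} also lets
us derive it from a condition on $U$ alone. Separating the parts of a curve near
and far from the wells goes back to the work on degenerate geodesics; see
\cite{St}.

\begin{proposition}
If Assumption \ref{asm:max} holds and
$\limsup_{|\x|\to\infty}U(\x)<E^\star$, then Assumption \ref{asm:length} holds.
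\end{proposition}

\begin{proof}
Let $\psi$ be a nonconstant minimizer with $T\geqslant2$, and use the notation of
Section \ref{sec:arc}. By hypothesis,
$w=\inf_{\R^d\setminus\Nb}(E^\star-U)$ is positive. Outside $\Nb$, the integrand in
\eqref{eq:A} is at least $\sqrt{2w}\,|\dot\psi|$. The part of the path outside
$\Nb$ thus has length at most $D=A/\sqrt{2w}$. In other words, the measure $\theta$
of $\{\alpha:\phi(\alpha)\notin\Nb\}$ satisfies $L\theta\leqslant D$. It follows
that the path stays in a ball independent of $T$. Let $G_1$ and $G_2$ bound
$|\nabla U|$ and $\|\nabla^2U\|$ on this ball.

By \eqref{eq:Kpp}, away from the zeros of $K$ we have $K''\geqslant\mu L^2$ where
$\phi\in\Nb$, and $K''\geqslant-G_2L^2$ elsewhere. As in Lemma \ref{lem:convex},
$K'$ has one-sided limits at these zeros and can only jump upward. Since
$|K'|\leqslant G_1L$, integration over $[0,1]$ gives
\[
 2G_1L\geqslant\mu L^2(1-\theta)-G_2L^2\theta\geqslant\mu L^2-(\mu+G_2)LD .
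\]
Hence $L\leqslant\big(2G_1+(\mu+G_2)D\big)/\mu$, independently of $T$.
\end{proof}

\end{document}
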